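\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{nosep, topsep=1ex}
\setlist[itemize]{nosep, topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Sr}{S_{\mathrm{real}}}
\newcommand{\Si}{S_{\mathrm{ideal}}}

\begin{document}

\title{The Size of the Positional Burrows--Wheeler Transform\\ under the Coalescent with Recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

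\begin{abstract}
  The positional Burrows--Wheeler transform (PBWT) reorders each column
  of a matrix of aligned genomes by sorting the rows on their reversed
  prefixes. It underlies widely used methods for phasing, imputation,
  and haplotype matching. The size of its compressed form, and of the
  indexes built on top of it, is governed by the number $r$ of
  equal-letter runs. Experiments show that $r$ is very small, but its
  growth with the number $h$ of rows has not been determined, even in
  the standard model of population genetics. For the competing
  representation, the tree sequence, this growth is well understood.

  In this paper, we determine the leading term of $\E[r]$ in that model,
  the coalescent with recombination. For mutation rate $\theta$,
  recombination rate $\rho$, and a region of length $\ell$, we prove
  \[
    \E[r]=\left(\tfrac{\pi^2}{3}-3+o(1)\right)(\theta+\rho)\,\ell\ln^2 h+\Oh(h\log h).
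  \]
  On long regions, this has three consequences: (1) a column has about
  $0.29\,(1+\rho/\theta)\ln h$ runs; (2) a recombination costs
  asymptotically as many runs as a mutation; (3) the number of runs
  exceeds the size of the tree sequence by a factor of $\Theta(\log h)$.
  The result holds for the full ancestral recombination graph, with no
  Markov approximation along the genome.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{haplotype panel} is a binary matrix with one row for each of $h$
sampled chromosomes and one column for each of the $m$ positions at which
they vary. Biobank panels have hundreds of thousands of rows, so they are
stored and searched in compressed form. Two approaches stand out. A
\emph{tree sequence}~\cite{KEM} records a genealogy that explains the
matrix. The \emph{positional Burrows--Wheeler transform} (PBWT) of
Durbin~\cite{Durbin} needs no genealogy. It writes each column in the
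order obtained by sorting the rows on the preceding columns, read
backwards. Related rows then become neighbors, and the columns consist of
few runs of equal symbols.

The PBWT is computed in one pass over the matrix, and it is a component of
standard tools for phasing and imputation~\cite{Shapeit,Impute}. Its total
number of runs $r$ has become the parameter in which compressed haplotype
indexes are measured~\cite{muPBWT,BCG,BGG}. To compare such an index with
any other representation, one needs to know how large $r$ is.

The usual model for such comparisons is the coalescent with
recombination~\cite{Kingman,Hudson,GM}. It has a mutation rate $\theta>0$
and a recombination rate $\rho\ge0$. In this model, a region of length
$\ell$ has about $\theta\ell\ln h$ columns~\cite{Watterson}, and its tree
sequence occupies $\Oh(h+(\theta+\rho)\ell\log h)$ words in
expectation~\cite{KEM}. For the PBWT, Durbin~\cite{Durbin} observed on
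simulated data that compression improves markedly as $h$ grows. To our
knowledge, however, the following question has been studied only
experimentally:
\begin{center}
  \textit{How many runs does the PBWT of a sample from a population have?}
\end{center}

The available theory does not answer it. Bonizzoni et al.~\cite{BCG} bound
$r$ in terms of the number of consecutive rows that differ, and on a long
region almost all rows differ. For the ordinary Burrows--Wheeler
transform, M\"akinen et al.~\cite{MNSV} bound the expected number of runs
for mutated copies of a random text. Their model has neither a coalescent
genealogy nor recombination. Kempa and Kociumaka~\cite{KK} prove that
every text of length $n$ with $z$ Lempel--Ziv phrases has $\Oh(z\log^2n)$
runs. Upper bounds of this kind leave open whether the number of runs per
column of a typical panel grows at all.

\paragraph{Our Contribution}
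Let $\kappa=\frac{\pi^2}{3}-3\approx0.2899$. We prove that, for fixed
$\theta$ and $\rho$,
\[
  \E[r]=(\kappa+o(1))(\theta+\rho)\,\ell\ln^2h+\Oh(h\log h)
\]
as $h\to\infty$, uniformly in $\ell$ (Theorem~\ref{th:main}). The second
term is the cost of starting from an arbitrary order of the rows. It is
negligible if $\ell=\omega(h/\log h)$, and in that range we obtain the
following.
\begin{enumerate}
\item The ratio $\E[r]/\E[m]$ is $(\kappa+o(1))(1+\rho/\theta)\ln h$. An
  index of size proportional to $r$ thus takes $\Theta(\log h)$ words per
  column.
\item The local genealogies of the sample undergo about
  $(\theta+\rho)\ell\ln h$ mutations and recombinations. Each of them
  accounts for $(\kappa+o(1))\ln h$ runs on average, whatever the ratio
  $\rho/\theta$.
\item The expected number of runs is $\Theta(\log h)$ times the expected
  size of the true tree sequence. The two representations are therefore
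  separated already on typical inputs.
\end{enumerate}
We determine only the leading term. Lower-order terms may well matter at
current sample sizes.

To prove the result, we group the run boundaries by the length $d$ of the
match between the two neighboring rows, as is done in~\cite{KK}. The
charging argument of that paper shows that very short and very long
matches are negligible. For each intermediate scale, we cut the genealogy
at the time when slightly more than $d$ ancestors remain. The distinct
rows are then essentially independent one-step modifications of random
ancestors, and there are about $(\theta+\rho)\ln(h/d)$ of them per unit of
length. This reduces the problem to measuring how evenly groups of
matching ancestors split, which we compute using Hoppe's urn. In effect,
matches of length about $d$ contribute
$2\kappa(\theta+\rho)\ln(h/d)\,\mathrm{d}d/d$ run boundaries per unit of
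length, and the theorem follows by integration.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} defines the transform and the model.
Section~\ref{sec:extreme} handles short and long matches.
Section~\ref{sec:split} analyzes the ancestors and derives the constant
$\kappa$. Section~\ref{sec:count} counts the remaining runs and proves the
main theorem.

\section{Preliminaries}\label{sec:prelim}

A \emph{haplotype} on an interval $W\subseteq\mathbb{R}$ assigns an
\emph{allele}, $0$ or $1$, to each position of $W$, with finitely many
ones in any bounded set. A \emph{panel} is a list of haplotypes, called
\emph{rows}. A \emph{site} is a position at which not all rows agree.
Other positions play no role.

By $\lcs_x(s,s')$ we denote the distance from $x$ to the last position
before $x$ at which haplotypes $s$ and $s'$ differ ($\infty$ if there is
none). The haplotype with allele $0$ at that position comes first in the
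\emph{order at $x$}. For each site $x$, the PBWT lists the alleles at $x$
in this order, with ties broken by row number. We let $r$ be the total
number of runs in these lists. A \emph{break} at $x$ is a pair of
neighboring rows with different alleles at $x$, and its \emph{depth} is
their $\lcs_x$. Thus, $r$ is the number of sites plus the number of
breaks.

A \emph{$d$-class} at $x$ is a maximal collection of haplotypes that agree
on $(x-d,x)$. It is contiguous in the order at $x$. For a class $G$, we
write $G_0$ and $G_1$ for its members with allele $0$ and $1$ at $x$, and
we call $G$ \emph{split} if both are nonempty.

\paragraph{The Model}
We use the ancestral recombination graph~\cite{GM} on a bounded interval
$W$. It starts with one lineage per row and runs backwards in time
(upwards) until one lineage remains.
\begin{itemize}
\item Every pair of lineages coalesces at rate $1$.
\item Every lineage mutates at rate $\theta|W|/2$.
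\item Every lineage recombines at rate $\rho|W|/2$, splitting into a left
  and a right parent.
\end{itemize}
Mutations and recombinations are called \emph{events}. Each event has an
independent uniform \emph{position} in $W$. The last lineage has allele
$0$ everywhere. Going downwards, a mutation sets the allele at its
position to $1$. A recombination copies the left parent before its
position and the right parent after it.

\begin{fact}[{see~\cite{Hudson,GM,Tavare}}]\label{fct:arg}
  The law of the sites and their alleles is exchangeable in the rows,
  invariant under translation, and consistent under restriction to fewer
  rows or to a subinterval. Hence, it extends to a stationary panel on
  $\mathbb{R}$. The lineages from which the rows inherit a position $p$
  form a Kingman coalescent tree $T_p$. Given $T_p$, the events on its
  branches form a Poisson process of intensity $(\theta+\rho)/2$ per unit
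  of branch length and unit of position.
\end{fact}

If an interval $I$ contains $p$, and no event with position in $I$ lies on
the path between two rows in $T_p$, then these rows agree on $I$. With $k$
rows, the length of $T_p$ is a sum of independent exponential variables of
rates $j/2$, for $1\le j<k$. Its mean is at most $2(1+\ln k)$, and its
second moment is $\Oh(\log^2k)$.

\begin{fact}\label{fct:agree}
  Any $k$ given rows agree on an interval $I$ with probability at most
  $(k-1)!/(\theta|I|)^{k-1}$.
\end{fact}
\begin{proof}
  The probability is $\E\exp(-\frac\theta2\int_I\len(T_x)\,\mathrm{d}x)$.
  By Jensen's inequality for the average over $x$, it is at most
  $\E\exp(-\frac\theta2|I|\len(T_p))=\prod_{j<k}\frac{j}{j+\theta|I|}$.
\end{proof}

Consider a Kingman tree with $K$ leaves and Poisson marks of intensity
$\vartheta/2$. A \emph{family} is a maximal set of leaves joined by
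unmarked paths. Follow the lineages upwards and discard each one at its
first mark. The \emph{level} is the number of remaining lineages. We write
$k_n(F)$ for the number of lineages of family $F$ at level $n$.

\begin{fact}[{\cite{Ewens,Hoppe}; see also~\cite{Tavare}}]\label{fct:hoppe}
  The time $w_n$ spent at level $n$ is exponential with rate
  $n(n-1+\vartheta)/2$, independently of the sequence of transitions.
  Read in reverse, this sequence is Hoppe's urn: from level $n$ to level
  $n+1$, a new family appears with probability $\vartheta/(n+\vartheta)$,
  and each lineage splits with probability $1/(n+\vartheta)$. The
  expected number of families is at most
  $1+\vartheta\ln(1+K/\vartheta)$. The expected number of families with
  $k_n(F)=k\ge1$ is
  \[
    \alpha_k(n)=\frac{\vartheta}{k}\cdot
    \frac{n!\,\Gamma(n+\vartheta-k)}{(n-k)!\,\Gamma(n+\vartheta)}.
  \]
\end{fact}

\paragraph{Rates}
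Throughout, $L=\ln h$ and $\Lambda=\exp(L^{1/3})$. Implied constants may
depend on $\theta$ and $\rho$. For the stationary panel with $h$ rows, let
$\beta(y,Y)$ be the expected number of breaks with depth in $[y,Y)$ per
unit of length, and let $\beta=\beta(0,\infty)$. Let $\sigma(d)$ be the
expected number of split $d$-classes per unit of length.

Suppose that $\varphi_x(d)\ge0$ is computed from a stationary panel,
viewed from the site $x$, and that $J$ is an interval. Substituting
$u=x-d$ and translating by $u$ gives
\begin{equation}\label{eq:campbell}
  \E\sum_{x\in J}\int_y^Y\varphi_x(d)\,\mathrm{d}d
  =|J|\cdot\E\sum_{x\in[y,Y)}\varphi_x(x).
\end{equation}
In particular, $1+\int_0^D\sigma(d)\,\mathrm{d}d$ is the expected number
of distinct restrictions of the rows to $(0,D)$. This number is at most
one plus the number of events on $T_0$ with positions in $(0,D)$.
Therefore,
\begin{equation}\label{eq:sigma}
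  \int_0^D\sigma(d)\,\mathrm{d}d\le(\theta+\rho)D(L+1).
\end{equation}

\section{Short and Long Matches}\label{sec:extreme}

\subsection{Basic Upper Bound}

For $0<y<Y$, we count the breaks with depth in $[y,Y)$ using the intervals
\[
  J=[0,y/2),\qquad C=(-y/2,0),\qquad W=(-Y,y/2).
\]
Let $S$ be a finite set of haplotypes on $W$. A \emph{bundle} is a maximal
subset of $S$ whose members agree on $C$. For $x\in J$, sort the distinct
restrictions of the members of $S$ to $(-Y,x]$ in the order at $x$,
breaking ties by the allele at $x$. Let $B_x(S)$ be the number of breaks
with depth in $[y,Y)$ in this list, and let $B(S)=\sum_{x\in J}B_x(S)$.

Each such break lies between two consecutive $Y$-classes of one $y$-class,
and each $y$-class lies in one bundle. This has the following
consequences.

\begin{observation}\label{obs:local}
  \leavevmode
  \begin{enumerate}[label={\rm(\alph*)}]
  \item $B(S)$ is the sum of $B(P)$ over the bundles $P$ of $S$.
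  \item Deleting some or all members of one $Y$-class changes $B_x$ by at
    most $2$. There is no change unless the enclosing $y$-class is split.
  \item Let $S$ be the set of restrictions to $W$ of the rows of a panel.
    The number of breaks of the panel at $x$ with depth in $[y,Y)$ differs
    from $B_x(S)$ by at most twice the number of split $Y$-classes.
  \end{enumerate}
\end{observation}

The next lemma adapts the charging argument of~\cite[Lemma~3.1]{KK} to
panels.

\begin{lemma}\label{lm:charge}
  We have $B(S)\le2\sum_P|P|\log_2|P|$, where $P$ ranges over the bundles.
  In the setting of Observation~\ref{obs:local}(c), the same bound holds
  for the number of breaks of the panel in $J$ with depth in $[y,Y)$.
\end{lemma}
\begin{proof}
  Let $G\subseteq S$ be a $y$-class at $x$. A $Y$-class borders at most
  two of the counted breaks. Hence, in both settings, $G$ has at most
  $2|G_c|$ such breaks for either allele $c$.

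  For $s\in S$, let $P_x(s)$ consist of the members of $S$ that agree with
  $s$ on $(-y/2,x)$. This set is the same for all $s\in G$. Let $c$ be a
  least frequent allele at $x$ in it, and charge two units to each member
  of $G_c$. As $x$ traverses $J$, the set $P_x(s)$ starts as the bundle
  $P$ of $s$ and only shrinks. It loses at least half of its members
  whenever $s$ is charged. Thus, $s$ is charged at most $\log_2|P|$ times.
\end{proof}

The same halving lets us pass from the stationary panel to a bounded
region.

\begin{lemma}\label{lm:finite}
  The number of breaks of a panel on $\mathbb{R}$ at sites in $(0,\ell)$
  differs by at most $4h\log_2h$ from the number of breaks of its
  restriction to $(0,\ell)$.
\end{lemma}
\begin{proof}
  At a site $x$, the two orders differ only inside the $x$-classes. An
  unsplit class causes no discrepancy. A split class $G$ causes a
  discrepancy of at most $2\min(|G_0|,|G_1|)+2\le4\min(|G_0|,|G_1|)$. Each
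  row lies in the smaller part of a split $x$-class at most $\log_2h$
  times.
\end{proof}

\subsection{Discarding the Extreme Scales}

\begin{proposition}\label{pr:extreme}
  We have $\beta(0,\Lambda^2)+\beta(h/\Lambda,\infty)=\Oh(L^{5/3})$.
\end{proposition}
\begin{proof}
  Take $Y=2y$, and let $H$ be the number of distinct restrictions of the
  rows to $W$. Lemma~\ref{lm:charge} gives
  $\beta(y,2y)\le\frac4y\E[H\log_2H]$. We consider three ranges of depths.
  \begin{enumerate}
  \item Depths in $[1/L,\Lambda^2)$. Since $H-1$ is at most the number of
    events on $T_0$ with positions in $W$, we have $\E[H^2]=\Oh(y^2L^2)$
    for $y\ge1/L$. Applying $\ln H\le\ln a+H/a$ with $a=2yL$ yields
    $\beta(y,2y)=\Oh(L\log(2yL))=\Oh(L^{4/3})$. There are $\Oh(L^{1/3})$
    dyadic scales in this range.
  \item Depths below $1/L$. At a site in $[0,1/L)$, there are fewer such
    breaks than distinct restrictions of the rows to $(-1/L,1/L)$. As
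    above, the latter number has second moment $\Oh(1)$. So does the
    number of sites in $[0,1/L)$, which is conditionally Poisson with mean
    $\frac\theta2\int_0^{1/L}\len(T_x)\,\mathrm{d}x$. By the
    Cauchy--Schwarz inequality, $\beta(0,1/L)=\Oh(L)$.
  \item Depths of at least $h/\Lambda$. Use the events with positions in
    $W$ as marks on $T_0$. Then $H$ is at most the number of families.
    Fact~\ref{fct:hoppe} and $H\le h$ give
    $\beta(y,2y)=\Oh(L/y+L\ln(1+h/y))$. The sum over $y=2^ih/\Lambda$, for
    $i\ge0$, is $\Oh(L\log^2\Lambda)=\Oh(L^{5/3})$.\qedhere
  \end{enumerate}
\end{proof}

\section{How Classes of Ancestors Split}\label{sec:split}

From now on, we fix an integer $Z\ge2$ and set
\[
  y\in[\Lambda,h/\Lambda],\qquad Y=Zy,\qquad K=\lceil yL^8\rceil.
\]
Asymptotic notation may depend on $Z$, but it is uniform in $y$. Note that
any fixed power of $y$ dominates any fixed power of $L$.

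In this section, we study a stationary panel with $K$ rows
$A_1,\ldots,A_K$, called the \emph{ancestors}. Define
\[
  \gamma_x(d)=\frac1K\sum_G\frac{2|G_0||G_1|}{|G|}
  \qquad\text{and}\qquad
  \Psi=\E\sum_{x\in[y,Y)}\gamma_x(x),
\]
where $G$ ranges over the $d$-classes at $x$, with equal rows counted
separately. Thus, $\gamma_x(d)$ is the probability that a random ancestor
differs at $x$ from a random member of its own $d$-class. Our goal is to
compute $\Psi$.

\subsection{A Single Tree}

Without recombination, classes are families of one tree, so we begin with
that case. Let $t(i,j)$ be the coalescence time of leaves $i$ and $j$, and
let $\len(F)$ be the length of the subtree spanned by a family $F$. Define
\[
  \tau(K,\vartheta)=\E\Bigg[\frac1K\sum_F\frac1{|F|}\sum_{i,j\in F}t(i,j)\Bigg].
\]

\begin{lemma}\label{lm:families}
  For $K\ge 2$ and $1\le\vartheta\le K$, we have
  \[
    \tau(K,\vartheta)=\frac{2\kappa}{\vartheta}
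      +\Oh\Big(\frac1{\vartheta^2}+\frac{\log K}{K}\Big)
    \qquad\text{and}\qquad
    \E\sum_F\len(F)^2=\Oh\Big(\frac{\log^2(2K/\vartheta)}{\vartheta}\Big).
  \]
\end{lemma}
\begin{proof}
  The time $t(i,j)$ is the sum of $w_n$ over the levels at which $i$ and
  $j$ lie below distinct lineages. Consider a family with $k$ lineages at
  level $n$. Let $s_1,\ldots,s_k$ be the numbers of its leaves below them,
  and let $s$ be their sum. In Hoppe's urn,
  $\E[s]=k(K+\vartheta)/(n+\vartheta)$. Given $s$, the tuple
  $(s_1,\ldots,s_k)$ is a uniform composition of $s$, as in P\'olya's urn.
  Hence, $\E[\sum_is_i^2\mid s]=s(2s-k+1)/(k+1)$, and so
  \[
    \E\Big[\tfrac1s\Big(s^2-\sum\nolimits_is_i^2\Big)\Bigm|s\Big]=\frac{k-1}{k+1}(s+1).
  \]
  Fact~\ref{fct:hoppe} now yields
  \[
    \tau(K,\vartheta)=\sum_{n=1}^K\frac{2}{n(n-1+\vartheta)}
    \sum_{k=1}^n\alpha_k(n)\,\frac{k-1}{k+1}\cdot
    \frac1K\Big(\frac{k(K+\vartheta)}{n+\vartheta}+1\Big).
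  \]
  We simplify this using $\sum_kk\alpha_k(n)=n$. The final ``$+1$''
  contributes $\Oh(\frac{\log K}{K})$. After dropping it, extending the
  outer sum to all $n\ge1$ adds $\Oh(1/K)$. Replacing $(K+\vartheta)/K$ by
  $1$, and $n-1+\vartheta$ by $n+1+\vartheta$, changes the result by a
  factor of $1+\Oh(\vartheta/K+1/\vartheta)$. What remains is
  \[
    2\vartheta\sum_{k\ge1}\frac{k-1}{k+1}\sum_{j\ge0}
      \frac{\Gamma(k+j)\,\Gamma(\vartheta+j)}{j!\,\Gamma(k+\vartheta+2+j)},
  \]
  where $j=n-k$. By Gauss's summation of ${}_2F_1$ at $1$, the inner sum
  equals
  $\frac{\Gamma(k)\Gamma(\vartheta)}{\Gamma(k+2)\Gamma(\vartheta+2)}$. The
  whole expression is therefore
  \[
    \frac{2}{\vartheta+1}\sum_{k\ge1}\frac{k-1}{k(k+1)^2}
    =\frac{2}{\vartheta+1}\sum_{k\ge1}\Big(\frac{2}{(k+1)^2}-\frac1{k(k+1)}\Big)
    =\frac{2\kappa}{\vartheta+1}.
  \]

  For the second claim, note that $\len(F)\le\sum_nw_nk_n(F)$. Two
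  lineages belong to the same family with probability $1/(1+\vartheta)$,
  so $\E\sum_Fk_n(F)^2=n(n+\vartheta)/(1+\vartheta)$. Minkowski's
  inequality gives
  \[
    \Big(\E\sum_F\len(F)^2\Big)^{1/2}
    \le\sum_{n=1}^K\frac{2\sqrt2}{n(n-1+\vartheta)}
       \sqrt{\frac{n(n+\vartheta)}{1+\vartheta}}
    =\Oh\Big(\frac{\log(2K/\vartheta)}{\sqrt\vartheta}\Big).\qedhere
  \]
\end{proof}

\subsection{The General Case}

With recombination, two rows may keep matching after their genealogy has
changed. We show that such a continuation is rarely long. Fix two rows.
Call positions $x<x'$ \emph{linked} if no recombination with position in
$(x,x')$ lies on the path between the rows in $T_x$. Linked positions have
the same path, so they form intervals. We call the endpoints of these
intervals the \emph{boundaries} of the pair.

\begin{lemma}\label{lm:boundary}
  Let $I$ and $I'$ be disjoint intervals. The probability that two given
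  rows agree on $I\cup I'$ and have a boundary between $I$ and $I'$ is at
  most $36/(\theta^2|I||I'|)$.
\end{lemma}
\begin{proof}
  Let $t_x$ be the coalescence time of the rows in $T_x$. By Jensen's
  inequality, as in Fact~\ref{fct:agree}, the probability is at most the
  average, over $x\in I$ and $x'\in I'$, of
  \begin{equation}\label{eq:two}
    \E\big[\mathbf 1[x,x'\text{ are not linked}]\exp(-\theta|I|t_x-\theta|I'|t_{x'})\big].
  \end{equation}
  Follow the at most four lineages from which the rows inherit $x$ or
  $x'$. Their coalescence times can be embedded in a Poisson process of
  rate $6$.

  If $x$ and $x'$ are not linked, this process has distinct points
  $s\le t_x$ and $s'\le t_{x'}$. This is clear when $t_x\ne t_{x'}$.
  Otherwise, just before time $t_x$, each of the two lineages carrying $x$
  also carries $x'$. One of them did not carry $x'$ right after the
  separating recombination, so there was an earlier coalescence.

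  Thus,~\eqref{eq:two} is at most the expected sum of
  $\exp(-\theta|I|s-\theta|I'|s')$ over ordered pairs of distinct points
  of the process. This sum has expectation $36/(\theta^2|I||I'|)$.
\end{proof}

\begin{lemma}\label{lm:bundles}
  The bundles $P$ of the set of restrictions of $A_1,\ldots,A_K$ to $W$
  satisfy $\E\sum_P|P|^2=\Oh(y\log^2L)$.
\end{lemma}
\begin{proof}
  Let $C'$ be the middle third of $C$, and let $p\in C'$. Mark the events
  on $T_p$ with positions in $C'$, so that $\vartheta=\Theta(y)$.

  Suppose that two ancestors from different families agree on $C$. The
  mark on their path with position nearest to $p$ is then a recombination,
  so they have a boundary in $C'$. By Lemma~\ref{lm:boundary}, applied to
  the outer thirds of $C$, there are $\Oh(K^2/y^2)=o(y)$ such pairs in
  expectation.

  A family $F$ has at most $1+X_F$ distinct restrictions to $W$, where
  $X_F$ counts the events on its subtree with positions in
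  $W\setminus C'$. Given the marked tree, $X_F$ is Poisson with mean
  $\Oh(y\,\len(F))$. Fact~\ref{fct:hoppe} and Lemma~\ref{lm:families} give
  $\E\sum_F(1+X_F)^2=\Oh(y\log^2L)$.
\end{proof}

\begin{proposition}\label{pr:psi}
  We have $\Psi=2\kappa\ln Z+o(1)$.
\end{proposition}
\begin{proof}
  Let $\eta_j$ be the first positive position at which $A_j$ differs from
  $A_1$, with $\eta_1=\infty$. By exchangeability, $\Psi=\E[R(\eta)]$,
  where
  \[
    R(\eta)=\sum_{x\in[y,Y)}\frac{|\{j:\eta_j=x\}|}{|\{j:\eta_j\ge x\}|}\le\ln K.
  \]
  Set $\delta=y^{3/4}$. Let $\pi_j$ be the path between rows $1$ and $j$
  in $T_\delta$, and let $2t_j$ be its length. Let $\zeta_j$ be the first
  position after $\delta$ of an event on $\pi_j$.

  We first compute $\E[R(\zeta)]$. The set $\{j:\zeta_j\ge x\}$ is the
  family of leaf $1$ for $\vartheta=(\theta+\rho)(x-\delta)$. As $x$
  grows, each member $j$ leaves it at rate $(\theta+\rho)t_j$. By
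  Lemma~\ref{lm:families},
  \[
    \E[R(\zeta)]=\int_y^Y(\theta+\rho)\,\tau\big(K,(\theta+\rho)(x-\delta)\big)\,\mathrm{d}x
    =2\kappa\ln Z+o(1).
  \]

  It remains to prove $\Pr[R(\eta)\ne R(\zeta)]=o(1/L)$. Call $j\ne1$
  \emph{close} if $\zeta_j\ge y/2$. We exclude three situations.
  \begin{enumerate}[label=(\roman*)]
  \item \emph{Some $j$ has $\eta_j\ge y$, and rows $1$ and $j$ have a
    boundary in $[\delta,\min(\eta_j,2Y)-\delta]$.} Divide $(0,2Y)$ into
    cells of length $\delta/2$. If the boundary lies in a given cell, then
    the rows agree on an interval of length $y/3$ on one side of that cell
    and on an interval of length $\delta/2$ on the other. Both intervals
    can be chosen to depend only on the cell. By Lemma~\ref{lm:boundary},
    the total probability is
    $\Oh(K\cdot\frac y\delta\cdot\frac1{y\delta})=\Oh(K/\delta^2)$.
  \item \emph{For some close $j$, an event on $\pi_j$ has its position in
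    $(0,\delta]$, or within $\delta$ of $y$ or $Y$.} The probability is
    $K\cdot\E[\Oh(\delta t_j)e^{-\Omega(yt_j)}]=\Oh(K\delta/y^2)$.
  \item \emph{For some close $j$ and $k$, possibly equal, two events on
    $\pi_j\cup\pi_k$ have positions in $[y/2,2Y]$ at distance at most
    $\delta$.} With $t=\max(t_j,t_k)$, a pair $j,k$ contributes
    $\E[\Oh(y\delta t^2)e^{-\Omega(yt)}]$. We have $\Pr[t\le s]=\Oh(s)$ if
    $j=k$, and $\Pr[t\le s]=\Oh(s^2)$ otherwise. The total probability is
    $\Oh(K^2\delta/y^3)$.
  \end{enumerate}
  Each of these probabilities is $\Oh(L^{16}y^{-1/4})=o(1/L)$. Assume that
  none of the situations occurs.

  If $\zeta_j\ge y$, then $\eta_j\ge\zeta_j$ by~(ii). Conversely, let
  $\eta_j\ge y$. The event at $\zeta_j$ is either a mutation, which makes
  the rows differ, or a recombination, which is a boundary. By~(i), we get
  $\zeta_j\ge\min(\eta_j,2Y)-\delta$ in both cases. Together with~(ii),
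  this shows that $\eta_j$ and $\zeta_j$ lie on the same side of $y$ and
  on the same side of $Y$. If they lie in $[y,Y)$, then
  $\zeta_j\le\eta_j\le\zeta_j+\delta$.

  Let $\zeta_j,\zeta_k\in[y,Y)$. If $\zeta_j<\zeta_k$, then
  $\eta_j<\eta_k$ by~(iii). If $\zeta_j=\zeta_k$, then the common event
  lies on both $\pi_j$ and $\pi_k$, and hence not on the path between $j$
  and $k$. By~(ii) and~(iii), that path has no event with position in
  $(0,\zeta_j+\delta]$, so $\eta_j=\eta_k$. The two sequences thus have
  the same order and the same ties in $[y,Y)$, which gives
  $R(\eta)=R(\zeta)$.
\end{proof}

\section{Counting the Runs}\label{sec:count}

We return to the panel with $h$ rows. Let $\Sr$ be the set of restrictions
of its rows to $W$. We first replace $\Sr$ by a set with independent
members (Section~\ref{sec:ideal}). Next, we show that recombinants rarely
interfere with other rows (Section~\ref{sec:bad}). We then compute the
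expected number of breaks (Section~\ref{sec:band}).

\subsection{The Ideal Panel}\label{sec:ideal}

Run the ancestral recombination graph on $W$ until it first has $K$
lineages. We call this part the \emph{lower graph}, and we let $M$ be the
number of its events. By the strong Markov property, the haplotypes of the
$K$ top lineages are distributed as the ancestors of
Section~\ref{sec:split}, independently of the lower graph. Given the shape
of the lower graph, the positions $x_e$ of its events $e$ are independent
and uniform in $W$.

\begin{lemma}\label{lm:events}
  We have $\E[M]=(\theta+\rho)|W|\,(\ln(h/y)+\Oh(\log L))$ and
  $\E[M^3]=\Oh(y^3L^3)$.
\end{lemma}
\begin{proof}
  For $K<n\le h$, let $M_n$ count the events between the first time with
  $n$ lineages and the first time with $n-1$ lineages. These variables are
  independent. Put $p_n=(\theta+\rho)|W|/(n-1)=o(1)$. In this period, each
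  step is an event with conditional probability at most $p_n$, and
  $\Pr[M_n\ge1]=p_n/(1+p_n)$.

  If $M_n\ge k$, then the $k$th event occurs within the first $2k-1$ steps
  of the period. Hence, $\Pr[M_n\ge k]\le(4p_n)^k$. It follows that
  $\E[M_n]=p_n+\Oh(p_n^2)$ and $\E[M_n^3]=\Oh(p_n)$. Summing over $n$
  proves both claims.
\end{proof}

\begin{definition}[Ideal panel]\label{def:ideal}
  For each event $e$ of the lower graph, draw indices
  $a_e,a'_e\in\{1,\ldots,K\}$ independently and uniformly. The \emph{ideal
  panel} on $W$ consists of $A_1,\ldots,A_K$ and one \emph{variant} for
  each event $e$.
  \begin{itemize}
  \item For a mutation, the variant is a \emph{mutant}. It is $A_{a_e}$
    with the allele at $x_e$ set to $1$.
  \item For a recombination, the variant is a \emph{recombinant}. It
    equals $A_{a'_e}$ before $x_e$ and $A_{a_e}$ after $x_e$. These two
    ancestors are its \emph{parents}.
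  \end{itemize}
  We denote the set of rows of the ideal panel by $\Si$.
\end{definition}

We identify variants with their events. Almost surely, a mutant $e$ is the
only row with allele $1$ at $x_e$.

\begin{lemma}\label{lm:ideal}
  We have $\E[B(\Sr)]=\E[B(\Si)]+\Oh(y)$.
\end{lemma}
\begin{proof}
  We couple the two sets. Each event has one or two lineages directly
  above it. Follow each of them upwards until it meets another event or
  reaches the top. Call an event \emph{irregular} if
  \begin{itemize}
  \item one of its followed lineages meets another event, or the event is
    met by a followed lineage;
  \item one of its followed lineages merges with another followed lineage;
    or
  \item one of its two indices equals another drawn index.
  \end{itemize}
  Condition on the sequence of step types in the lower graph. A followed
  lineage meets a given later event with probability at most $1/K$. A
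  coalescence among $n$ lineages merges a given pair with probability
  $\frac2{n(n-1)}$. There is one coalescence for each $n\in(K,h]$, and
  there are at most $M$ others. Thus, two followed lineages merge with
  probability at most $2/K+2M/K^2$. By Lemma~\ref{lm:events}, the expected
  number of irregular events is
  $\Oh(\E[M^2/K+M^3/K^2])=\Oh(yL^{-6})$.

  The followed lineages of the regular events reach distinct top lineages.
  Assign to them the ancestors drawn in Definition~\ref{def:ideal}, and
  assign the other ancestors to the other top lineages uniformly at
  random. By symmetry, the resulting bijection is uniform and independent
  of the lower graph and of $A_1,\ldots,A_K$. Passing the haplotypes down
  the lower graph therefore produces $\Sr$ with the correct law.

  Let $\Delta$ be the size of the symmetric difference of $\Sr$ and $\Si$.
  The lineage below a regular event carries the variant of that event and
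  passes it unchanged to a row. Conversely, every row equals an ancestor
  or the haplotype below some event. An ancestor can be missing from $\Sr$
  only if it is assigned to one of the at most $2M$ top lineages reached
  by followed lineages. This has probability at most $2\E[M]/K$,
  independently of the ancestors. The ancestors have $\Oh(yL)$ distinct
  restrictions to $W$ in expectation. Altogether,
  $\E[\Delta]=\Oh(yL^{-6})$.

  Let $U=\sum_P|P|^2$, summed over the bundles of $\Si$. If two variants
  agree on $C$, then two of their drawn ancestors agree on one of the
  thirds of $C$. By Fact~\ref{fct:agree}, this has probability $\Oh(1/y)$.
  Together with Lemma~\ref{lm:bundles}, this gives $\E[U]=\Oh(yL^2)$.

  At most $\Delta$ bundles differ between the two sets. By
  Observation~\ref{obs:local}(a), only these affect $B(\Sr)-B(\Si)$. By
  Lemma~\ref{lm:charge} and H\"older's inequality, they contribute
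  $\Oh(\Delta^{1/4}U^{3/4})$ to $B(\Si)$. They contain at most
  $\Delta+\sqrt{\Delta U}$ members of $\Sr$, so they contribute
  $\Oh(L(\Delta+\sqrt{\Delta U}))$ to $B(\Sr)$. By H\"older's inequality
  again, both quantities have expectation $\Oh(y)$.
\end{proof}

\subsection{Bad Recombinants}\label{sec:bad}

A mutant differs from every other row at $x_e$. A recombinant departs from
its parents only at nearby positions. For a recombinant $e$, let
$x_e^-<x_e<x_e^+$ be the nearest positions of $W$ at which its parents
differ, or $\mp\infty$ if there are none. The recombinant equals
$A_{a'_e}$ before $x_e^+$, and it equals $A_{a_e}$ after $x_e^-$.

A \emph{long match} of $e$ is a maximal interval $(u,v)\subseteq W$, of
length at least $y/2$, on which a parent of $e$ agrees with a row of the
ideal panel other than $e$. Let $N_e$ be the number of long matches,
counted separately for each parent and row.

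\begin{definition}\label{def:bad}
  A recombinant $e$ is \emph{bad} if
  \begin{enumerate}[label={\rm(\alph*)}]
  \item $x_e-x_e^-\ge\sqrt y$ or $x_e^+-x_e\ge\sqrt y$, or
  \item $x_e$ is within $\sqrt y$ of $u$, $v$, $v-y$, or $v-Y$ for some
    long match $(u,v)$ of $e$.
  \end{enumerate}
  For $x\in J$, let $\xi_x$ be the number of bad recombinants whose
  $y$-class at $x$ in the ideal panel is split.
\end{definition}

\begin{lemma}\label{lm:bad-count}
  We have $\E\sum_{x\in J}\xi_x=o(y)$.
\end{lemma}
\begin{proof}
  A fixed row can agree with $e$ on $(x-y,x)$ and differ from it at $x$
  for at most one $x\in J$. Such a row yields a long match of $e$, on one
  side of $x_e$. Hence, $\sum_x\xi_x\le\sum_{e\text{ bad}}N_e$.

  Condition on $M$ and on the types of the events. Divide $W$ into cells
  of length $y/8$. Every long match contains a cell on which the other row
  copies a single ancestor. By Fact~\ref{fct:agree} with $k\le3$, the
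  number of rows that match a parent in this way on a given cell has
  second moment $\Oh(Q^2)$, where $Q=(K+M)/y$. There are $\Oh(1)$ cells,
  so $\E[N_e^2]=\Oh(Q^2)$.

  Condition~(a) has probability $\Oh(y^{-1/2})$ by Fact~\ref{fct:agree}.
  This bound also covers the cases where $a_e=a'_e$ or where $x_e$ is
  within $\sqrt y$ of an end of $W$. The long matches of $e$ do not depend
  on $x_e$. Given them, condition~(b) has probability
  $\Oh(N_ey^{-1/2})$. By the Cauchy--Schwarz inequality,
  $\E[N_e\mathbf 1[e\text{ is bad}]]=\Oh(Q^2y^{-1/4})$. Summing over $e$
  and applying Lemma~\ref{lm:events} gives $\Oh(y^{3/4}L^{17})=o(y)$.
\end{proof}

\begin{lemma}\label{lm:bad-test}
  Let $x\in J$ and $d\in\{y,Y\}$. Let $e$ be a recombinant with
  $x_e\in(x-d,x)$ whose $d$-class at $x$ is split. If $x_e^+<x$ or
  $x-x_e>y/2$, then $e$ is bad.
\end{lemma}
\begin{proof}
  We may assume that condition~(a) fails. Let $s$ be a row that agrees
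  with $e$ on $(x-d,x)$ and differs from it at $x$.

  If $x-x_e\le y/2$, then $x_e^+<x$. Thus, $s$ and $A_{a'_e}$ have a long
  match with $v=x_e^+$, and~(b) holds.

  If $x-x_e>y/2$, then $s$ and $A_{a_e}$ have a long match $(u,v)$ with
  $v=x$. If $x_e^->x-d$, then $u=x_e^-$. Otherwise,
  $x_e^-\le v-d<x_e$. In both cases,~(b) holds.
\end{proof}

\subsection{Breaks in the Ideal Panel}\label{sec:band}

Call a variant $e$ \emph{active} at $x\in J$ if $x-x_e\in[y,Y)$. Sort the
active variants in the order at $x$, with ties broken by a fixed numbering
of the events. Let $B^*_x$ be the number of breaks of depth at least $y$
in this list.

Consider also the $y$-classes at $x$ formed by the ancestors alone. Let
$n_x$ be the number of distinct restrictions to $W$ of ancestors in the
split ones. The class of a member of a bundle $P$ is split at fewer than
$|P|$ sites of $J$. Hence, Lemma~\ref{lm:bundles} implies
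\begin{equation}\label{eq:nx}
  \E\sum_{x\in J}n_x=\Oh(y\log^2L)=o(yL).
\end{equation}

\begin{lemma}\label{lm:active}
  We have $\big|\E[B(\Si)]-\E\sum_{x\in J}B^*_x\big|\le3(\theta+\rho)yL+o(yL)$.
\end{lemma}
\begin{proof}
  Fix a site $x\in J$. We delete the rows that are not active in four
  steps, using Observation~\ref{obs:local}(b) to track $B_x$.
  \begin{enumerate}
  \item Delete the mutant with $x_e=x$, if there is one, and the
    recombinants with $x-x_e<y$ and $x_e^+=x$. A variant is deleted in
    this step for at most one $x$, and only if $x_e\in(-y,y/2)$. By
    Lemma~\ref{lm:events}, the expected total change over all $x$ is at
    most $3(\theta+\rho)yL+o(yL)$.
  \item Delete the variants with $x_e>x$, and the recombinants with
    $0<x-x_e<y$ and $x_e^+>x$. Each of them equals an ancestor on
    $(-Y,x]$. Delete also the mutants with $0<x-x_e<y$. Each of them is
    alone in its $y$-class. This step does not change $B_x$.
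  \item Delete the recombinants with $0<x-x_e<y$ and $x_e^+<x$. By
    Lemma~\ref{lm:bad-test}, the change is at most $2\xi_x$.
  \item Delete the ancestors and the variants with $x-x_e\ge Y$. At this
    point, every variant $e$ equals $A_{a_e}$ on $(x-y,x]$. Thus, a
    $y$-class is split only if its ancestors are split. Each deleted
    variant shares its $Y$-class with an ancestor, so the change is at
    most $2n_x$.
  \end{enumerate}
  Only the active variants remain. Their value of $B_x$ differs from
  $B^*_x$ by at most twice the number of them that lie in split
  $Y$-classes. An active mutant is alone in its $Y$-class. By
  Lemma~\ref{lm:bad-test}, the difference is therefore at most $2\xi_x$.
  The claim follows from~\eqref{eq:nx} and Lemma~\ref{lm:bad-count}.
\end{proof}

The order of the active variants is determined by short parts of their
ancestors. Given these parts, their alleles are independent, which lets us
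count the breaks.

\begin{lemma}\label{lm:main}
  We have $\E\sum_{x\in J}B^*_x=\frac{\E[M]}{|W|}\cdot|J|\cdot\Psi+o(yL)$.
\end{lemma}
\begin{proof}
  Only sites $x$ of the ancestors contribute. Fix such a site. For an
  active $e$, let $G_e$ be the set of ancestors that agree with $A_{a_e}$
  on $(x_e,x)$. Let $f_e$ be the fraction of $G_e$ with allele $1$ at $x$.

  Condition on the ancestors, on the types and positions of the events, on
  all indices $a'_e$, and on the sets $G_e$ of the active variants. This
  determines an active recombinant on $(-Y,x)$. It determines an active
  mutant on $[x_e,x)$, which suffices to compare it with any other row.
  Hence, the order of the active variants and their $y$-classes are fixed.
  The indices $a_e$ remain independent and uniform in the sets $G_e$. Two
  neighbors $e,e'$ thus differ at $x$ with probability
  \[
    f_e(1-f_e)+f_{e'}(1-f_{e'})+(f_e-f_{e'})^2.
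  \]
  This vanishes unless the ancestors in their $y$-class are split. Every
  active variant, except the first and the last in a $y$-class, has two
  neighbors in that class. Consequently, the conditional expectation of
  $B^*_x$ differs from $\sum_e2f_e(1-f_e)$ by at most $n_x+c_x$. Here,
  $c_x$ counts the neighbors $e,e'$ with $G_e\ne G_{e'}$ that lie in a
  common $y$-class whose ancestors are split.

  We claim that $c_x\le4n_x+2\xi_x$. For a set $G$ of ancestors, let
  $u(G)$ be the last position of $W$ before $x$ at which two of its
  members differ. Call $e$ \emph{displaced} if $u(G_e)$ exists and $e$
  agrees with the members of $G_e$ on $(u(G_e),x)$. Since $u(G_e)<x_e$, a
  mutant is never displaced. A displaced recombinant satisfies
  $x_e^-\le u(G_e)<x_e$, and $u(G_e)$ is the left end of one of its long
  matches. It is therefore bad, and removing the displaced variants lowers
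  $c_x$ by at most $2\xi_x$.

  The sets $G_e$ are nested or disjoint, so at most $2n_x$ distinct ones
  are relevant. It suffices to show that, after the removal, the variants
  with a given set $G_e=G$ form at most two contiguous blocks. Let $x'$ be
  the largest of their positions. They all lie in the contiguous range of
  variants that agree with $G$ on $(x',x)$. Consider a variant $e'$ in
  this range with $G_{e'}\ne G$.
  \begin{itemize}
  \item If $x_{e'}>x'$, then $G_{e'}\supsetneq G$ and $u(G_{e'})>x'$. So
    $e'$ is displaced and has been removed.
  \item If $x_{e'}<x'$, then $G_{e'}\subsetneq G$ and $x_{e'}<u(G)$. So
    $e'$ agrees with $G$ on $(u(G),x)$.
  \end{itemize}
  The variants that agree with $G$ on $(u(G),x)$ are contiguous, and none
  of the remaining ones has $G_e=G$. This proves the claim.

  By~\eqref{eq:nx} and Lemma~\ref{lm:bad-count}, the errors sum to $o(yL)$
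  in expectation. Finally, the average of $2f_e(1-f_e)$ over $a_e$ is
  $\gamma_x(x-x_e)$. Since $x_e$ is uniform in $W$, the main term equals
  \[
    \frac{\E[M]}{|W|}\cdot\E\sum_{x\in J}\int_y^Y\gamma_x(d)\,\mathrm{d}d
    =\frac{\E[M]}{|W|}\cdot|J|\cdot\Psi,
  \]
  by~\eqref{eq:campbell}.
\end{proof}

\subsection{Putting Things Together}

We combine Observation~\ref{obs:local}(c) with Lemmas~\ref{lm:ideal},
\ref{lm:active}, and~\ref{lm:main}, and divide by $|J|=y/2$. Substituting
Lemma~\ref{lm:events} and Proposition~\ref{pr:psi}, we obtain the
contribution of one range of depths.

\begin{proposition}\label{pr:band}
  For every fixed integer $Z\ge2$, uniformly in $y\in[\Lambda,h/\Lambda]$,
  \[
    \big|\beta(y,Zy)-2\kappa(\theta+\rho)\ln Z\cdot\ln(h/y)\big|
    \le6(\theta+\rho)L+2\sigma(Zy)+o(L).
  \]
\end{proposition}

The main term grows with $\ln Z$, whereas the error, averaged over $y$,
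does not. This yields our main result.

\begin{theorem}\label{th:main}
  Fix $\theta>0$ and $\rho\ge0$. Let $r$ be the number of runs in the PBWT
  of $h$ haplotypes drawn from the coalescent with recombination on a
  region of length $\ell$. As $h\to\infty$, uniformly in $\ell>0$,
  \[
    \E[r]=\left(\frac{\pi^2}{3}-3+o(1)\right)(\theta+\rho)\,\ell\ln^2h+\Oh(h\log h).
  \]
\end{theorem}
\begin{proof}
  Fix $Z$, and integrate Proposition~\ref{pr:band} against
  $\mathrm{d}y/y$ over $[\Lambda,h/\Lambda]$. A break with depth in
  $[Z\Lambda,h/\Lambda]$ receives weight $\ln Z$, and every other break
  receives at most this weight. By Proposition~\ref{pr:extreme},
  \[
    \int_\Lambda^{h/\Lambda}\beta(y,Zy)\,\frac{\mathrm{d}y}{y}=\beta\ln Z+o(L^2).
  \]
  Moreover, $\int_\Lambda^{h/\Lambda}\ln(h/y)\,\frac{\mathrm{d}y}{y}=(\frac12+o(1))L^2$.
  By~\eqref{eq:sigma}, we have
  $\int_D^{2D}\sigma(d)\,\frac{\mathrm{d}d}{d}\le2(\theta+\rho)(L+1)$ for
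  every $D>0$. Summing over at most $1+\log_2h$ dyadic ranges gives
  $\int_\Lambda^{h/\Lambda}\sigma(Zy)\,\frac{\mathrm{d}y}{y}\le3(\theta+\rho)L^2$
  for large $h$. Therefore,
  \[
    \limsup_{h\to\infty}\left|\frac{\beta}{(\theta+\rho)L^2}-\kappa\right|\le\frac{12}{\ln Z}.
  \]
  Since $Z$ is arbitrary, $\beta=(\kappa+o(1))(\theta+\rho)L^2$.

  By Lemma~\ref{lm:finite}, a region of length $\ell$ has
  $\beta\ell+\Oh(h\log h)$ breaks in expectation. It remains to add the
  expected number of sites, which is
  $\theta\ell\sum_{j<h}\frac1j=\Oh(\ell L)$.
\end{proof}

\end{document}
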